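\documentclass[leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introtheorem}{Theorem \ref{thm:main}}

\renewcommand{\phi}{\varphi}
\let\epsilon\varepsilon
\newcommand{\CB}{\operatorname{CB}}
\newcommand{\Compact}{\operatorname{K}}
\newcommand{\Adjointable}{\operatorname{L}}
\newcommand{\OM}{\operatorname{OM}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title[Frobenius reciprocity for operator modules]{Frobenius reciprocity for operator modules:\\ an elementary proof}
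\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Crisp, building on work of Crisp and Higson, says that the Haagerup tensor product with a $C^*$-correspondence has a left adjoint on operator modules exactly when the left action is by compact operators, and exactly when the tensor product with the adjoint bimodule has a strongly continuous right adjoint. We give a short proof of the whole theorem, starting from the definition of the Haagerup norm. The adjunction and its inverse are given by two formulas, from which complete isometry can be read off. One converse follows from the uniform boundedness principle, and the other from a single identity.
\end{abstract}

\maketitle

\section{Introduction}

For finite groups, Frobenius reciprocity can be proved by writing down two formulas and checking that they are inverse to each other. One is an evaluation, and the other is a sum over coset representatives. The same argument works for any finitely generated projective module over a ring, with a dual basis in place of the coset representatives. For unitary representations of locally compact groups it breaks down, and induction may have no adjoint.

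Crisp and Higson \cite{CH} found that operator modules provide a remedy. A $C^*$-correspondence $F$ from $A$ to $B$, such as Rieffel's induction bimodule \cite{Rieffel}, determines two functors between the categories of operator modules over $A$ and $B$:
\[
\cF X=F\otimes^h_B X\qquad\text{and}\qquad \cF^*Y=F^*\otimes^h_A Y.
\]
They proved that $\cF^*$ is left adjoint to $\cF$ when $A$ acts on $F$ by compact operators \cite[Theorem 2.17]{CH}. Crisp \cite[Theorem 3.1]{Crisp} added two converses and a norm estimate.

\begin{introtheorem}[Crisp]
Compactness of the action of $A$ on $F$ is equivalent to the existence of a left adjoint to $\cF$, and to the existence of a strongly continuous right adjoint to $\cF^*$. When it holds, there is a completely isometric adjunction between $\cF^*$ and $\cF$.
\end{introtheorem}

Crisp deduces, for example, that induction of operator modules from a closed subgroup has a left adjoint precisely when the subgroup is cocompact.

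Our purpose is to simplify the proof. The only earlier proof known to us is the one in \cite{CH} and \cite{Crisp}, and ours differs from it in three places.

First, the adjunction in \cite{CH} is assembled from Blecher's isomorphism $F\otimes^h_BF^*\cong\Compact_B(F)$, the associativity of the Haagerup tensor product, and the two triangle identities. Its complete contractivity needs a further lemma, proved in the appendix to \cite{Crisp} by comparison with the minimal tensor product. We use none of these. Instead we write down the two formulas of the algebraic proof,
\[
T^\flat(f^*\otimes y)=f^*\,T(y)\qquad\text{and}\qquad S^\sharp(y)=\lim\sum_i e_i\otimes S(e_i^*\otimes y),
\]
where the row $(e_i)$ runs through approximate dual bases of $F$. Both formulas are matrix products, so the estimates that justify them also prove complete isometry.

Second, a right adjoint to $\cF^*$ is treated in \cite{Crisp} by showing that the adjunction is an isomorphism of Banach spaces, equipping two spaces of maps with $A$-$\Compact_B(F)$ bimodule structures, passing to their nondegenerate parts, and identifying one of those parts by \cite[Lemma 3.5.4]{BLM}. All of this is replaced by the identity \eqref{eq:key}.

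Third, for a left adjoint to $\cF$ we keep Crisp's pointwise estimate, but apply the uniform boundedness principle to it directly. Thus Banach categories and the automatic continuity of adjunctions are not needed anywhere.

Several ingredients are borrowed. Approximate dual bases go back at least to Brown \cite{Brown}. Using them to compute Haagerup norms is the method of Blecher \cite{Blecher97} and of Blecher, Muhly and Paulsen \cite{BMP}, and it underlies Blecher's isomorphism; we apply the method directly to the adjunction. Such bases also appear in the work of Kajiwara, Pinzari and Watatani on conjugate bimodules \cite{KPW}. In the two converses, the choice of test modules and the plan of approximating the action by means of an approximate unit are Crisp's.

The proof occupies Sections \ref{sec:prelims} and \ref{sec:main}. Section \ref{sec:apps} records two by-products: strong continuity may be relaxed to weak continuity, and if no continuity is required then $\cF^*$ has a right adjoint for every $F$.

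\section{Preliminaries on operator modules and adjunctions}\label{sec:prelims}

We follow the conventions of \cite{Crisp}. Our general references are \cite{BLM} and \cite{MacLane}.

\subsection{Operator modules}

Matrices are finite and may be rectangular. Linear maps are applied to them entrywise, and $u^{(r)}$ is the block-diagonal matrix made of $r$ copies of $u$, so that $\|u^{(r)}\|=\|u\|$.

Let $A$ be a $C^*$-algebra. A left \emph{operator $A$-module} is a complete operator space $Y$ with a left action of $A$ such that $\|ay\|\le\|a\|\|y\|$ for matrices $a$ over $A$ and $y$ over $Y$. By Cohen's factorisation theorem the set $A\cdot Y$ of all products is a closed submodule, and $Y$ is \emph{nondegenerate} if $A\cdot Y=Y$. The nondegenerate modules form a category $\OM(A)$, whose morphism spaces $\CB_A(Y,Z)$ consist of the completely bounded module maps. These are operator spaces: an $r\times r$ matrix $T=[T_{pq}]$ of morphisms acts on a matrix $y$ over $Y$ by the block formula $T(y)=[T_{pq}(y)]$, and
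\[
\|T\|=\sup\{\|T(y)\| : \|y\|\le1\}.
\]
A functor between such categories is \emph{strongly continuous} if it preserves pointwise norm convergence of bounded nets of morphisms.

\subsection{The Haagerup tensor product}

Let $E$ be an operator $A$-$B$ bimodule, nondegenerate on both sides, and let $X\in\OM(B)$. For matrices $u$ over $E$ and $x$ over $X$ put $u\odot x=[\sum_l u_{il}\otimes x_{lj}]$. The module $E\otimes^h_BX\in\OM(A)$ is the separated completion of the algebraic tensor product over $B$ in the matrix seminorms
\begin{equation}\label{eq:haagerup}
\|z\|=\inf\{\|u\|\|x\| : z=u\odot x\};
\end{equation}
see \cite[1.5.4 and Section 3.4]{BLM}. This formula gives $\|\id_E\otimes t\|_{\cb}\le\|t\|_{\cb}$ for each morphism $t$. Hence $E\otimes^h_B-$ is a strongly continuous functor, as convergence need only be checked on elementary tensors. Multiplication identifies $E\otimes^h_BB$ completely isometrically with $E$ \cite[Lemma 3.4.6]{BLM}.

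\subsection{Correspondences}

A \emph{$C^*$-correspondence} from $A$ to $B$ is a right Hilbert $B$-module $F$ with a nondegenerate $*$-homomorphism $\alpha$ from $A$ to the algebra $\Adjointable_B(F)$ of adjointable operators. We often write $af$ for $\alpha(a)f$. The module $F$ and its adjoint $F^*=\{f^*:f\in F\}$ take their matrix norms and module structures from the linking $C^*$-algebra
\[
\begin{bmatrix}\Adjointable_B(F)&F\\ F^*&B\end{bmatrix}\subseteq\Adjointable_B(F\oplus B);
\]
see \cite[8.1.17 and 8.2.1]{BLM}. In this algebra $f^*g=\langle f|g\rangle$, and the products $gh^*$ span a dense subspace of the closed ideal $\Compact_B(F)\subseteq\Adjointable_B(F)$ of \emph{compact} operators. The following lemma is standard.

\begin{lemma}\label{lem:rows}
There is a net of rows $e_\lambda$ over $F$, with $\|e_\lambda\|\le1$, such that the compact self-adjoint contractions $k_\lambda=e_\lambda e_\lambda^*$ satisfy $k_\lambda f\to f$ for all $f\in F$.
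\end{lemma}

\begin{proof}
Given a row $g$ over $F$ and $\delta>0$, put $b=g^*g$ and $e=g(\delta+b)^{-1/2}$. Then $e^*e=b(\delta+b)^{-1}\le1$ and $\|g-ee^*g\|^2=\|\delta^2b(\delta+b)^{-2}\|\le\delta$. Let $\delta$ decrease to $0$ while the set of entries of $g$ increases through the finite subsets of $F$.
\end{proof}

We fix such a net. Let $X\in\OM(B)$. Elements $k\in\Adjointable_B(F)$ and $f^*\in F^*$ act on $\cF X=F\otimes^h_BX$ by multiplying the first factor:
\[
k(g\otimes x)=kg\otimes x\in\cF X,\qquad f^*(g\otimes x)=(f^*g)x\in X.
\]
For matrices these formulas read $k(g\odot x)=kg\odot x$ and $u(g\odot x)=(ug)x$. By \eqref{eq:haagerup} they therefore extend to the completion, with
\begin{equation}\label{eq:pairing}
\|kz\|\le\|k\|\|z\|\qquad\text{and}\qquad\|uz\|\le\|u\|\|z\|
\end{equation}
for matrices $k$ over $\Adjointable_B(F)$, $u$ over $F^*$ and $z$ over $\cF X$. Checking on elementary tensors, we find that
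\begin{equation}\label{eq:expansion}
e_\lambda\odot(e_\lambda^*z)=k_\lambda z\longrightarrow z\qquad(z\in\cF X).
\end{equation}
In particular, $z$ is determined by the elements $f^*z$, for $f\in F$.

\subsection{Adjoint functors}

A functor $\cL:\OM(A)\to\OM(B)$ is \emph{left adjoint} to $\cR:\OM(B)\to\OM(A)$, and $\cR$ is \emph{right adjoint} to $\cL$, if there are bijections of sets $\Phi:\CB_B(\cL Y,X)\to\CB_A(Y,\cR X)$ such that
\begin{equation}\label{eq:natural}
\Phi(t\circ s)=\cR(t)\circ\Phi(s)\qquad\text{and}\qquad\Phi(s\circ\cL(v))=\Phi(s)\circ v
\end{equation}
for all morphisms $s:\cL Y\to X$, $t:X\to X'$ and $v:Y'\to Y$. We need no category theory beyond this definition.

\section{Adjoint functors and compact operators}\label{sec:main}

\begin{theorem}\label{thm:main}
For a $C^*$-correspondence $F$ from $A$ to $B$, the following conditions on the functors $\cF=F\otimes^h_B-$ and $\cF^*=F^*\otimes^h_A-$ are equivalent.
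\begin{enumerate}[\rm(a)]
\item $\cF:\OM(B)\to\OM(A)$ has a left adjoint.
\item $\cF^*:\OM(A)\to\OM(B)$ has a strongly continuous right adjoint.
\item $\cF^*$ is left adjoint to $\cF$.
\item $\alpha(A)\subseteq\Compact_B(F)$.
\end{enumerate}
When they hold, the formula $T^\flat(f^*\otimes y)=f^*T(y)$ defines natural, completely isometric isomorphisms
\[
\CB_A(Y,\cF X)\xrightarrow{\ \cong\ }\CB_B(\cF^*Y,X).
\]
\end{theorem}

The counit $\id^\flat$ sends $f^*\otimes(g\otimes x)$ to $\langle f|g\rangle x$. So this is the adjunction whose complete contractivity is asserted in \cite{Crisp}.

\begin{proof}
\emph{(d) implies (c) and the last assertion.}
For $T\in\CB_A(Y,\cF X)$ the expression $f^*T(y)$ is $A$-balanced and $B$-linear, so $T^\flat$ is a $B$-module map on the algebraic tensor product. For $S\in\CB_B(\cF^*Y,X)$ define linear maps $S_\lambda:Y\to\cF X$ by
\[
S_\lambda(y)=e_\lambda\odot S(e_\lambda^*\odot y).
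\]
Apply these two constructions entrywise to $r\times r$ matrices $T$ and $S$ of morphisms. For matrices $u$ over $F^*$ with $n$ columns and $y$ over $Y$ with $n$ rows, we have
\[
T^\flat(u\odot y)=u^{(r)}\,T(y)\qquad\text{and}\qquad
S_\lambda(y)=e_\lambda^{(rn)}\odot S\bigl((e_\lambda^*)^{(n)}\odot y\bigr).
\]
Hence, by \eqref{eq:haagerup} and \eqref{eq:pairing}, $T^\flat$ extends to $\cF^*Y$, and for every $r$,
\begin{equation}\label{eq:bounds}
\|T^\flat\|\le\|T\|\qquad\text{and}\qquad\|S_\lambda\|\le\|S\|.
\end{equation}

Now take $r=1$ and fix $y\in Y$. The linear maps
\[
\Compact_B(F)\to\cF X,\qquad k\mapsto e_\lambda\odot S(e_\lambda^*k\odot y)
\]
have norm at most $\|S\|\|y\|$. At $k=gh^*$ their values are $k_\lambda g\otimes S(h^*\otimes y)$, which converge. So they converge at every compact $k$. By (d) we may take $k=\alpha(a)$, where the values are $S_\lambda(ay)$. Since $Y=A\cdot Y$, the net $S_\lambda$ has a pointwise limit $S^\sharp$.

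The $B$-linearity of $S$ gives $f^*S_\lambda(y)=S(f^*k_\lambda\otimes y)$, and in the limit
\begin{equation}\label{eq:sharp}
f^*S^\sharp(y)=S(f^*\otimes y).
\end{equation}
Thus $f^*S^\sharp(ay)=S(f^*a\otimes y)=f^*\bigl(aS^\sharp(y)\bigr)$ for all $f$, so $S^\sharp$ is $A$-linear. Now \eqref{eq:sharp} says that $(S^\sharp)^\flat=S$, and \eqref{eq:expansion}, with $z=T(y)$, says that $(T^\flat)^\sharp=T$. By \eqref{eq:bounds} these mutually inverse maps are completely contractive, and hence completely isometric. The formula for $T^\flat$ is evidently natural in $X$ and $Y$.

\medskip
\emph{(c) implies (a) and (b).} This is immediate, since $\cF$ is strongly continuous.

\medskip
\emph{(a) implies (d).}
Let $\cL$ be left adjoint to $\cF$, and put $\eta=\Phi(\id_{\cL A}):A\to\cF\cL A$. For $f\in F$ the map $a\mapsto af$ is a morphism from $A$ to $F=\cF B$. By \eqref{eq:natural} it equals $(\id_F\otimes t_f)\circ\eta$ for some $t_f\in\CB_B(\cL A,B)$. Fix $a\in A$ and put $d_\lambda=\|(1-k_\lambda)\eta(a)\|$, which tends to $0$ by \eqref{eq:expansion}. For all $f$ and $\lambda$,
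\[
\|(1-k_\lambda)af\|=\bigl\|(\id_F\otimes t_f)\bigl((1-k_\lambda)\eta(a)\bigr)\bigr\|\le\|t_f\|_{\cb}\,d_\lambda.
\]
The uniform boundedness principle, applied to the operators $d_\lambda^{-1}(1-k_\lambda)\alpha(a)$ with $d_\lambda\ne0$, gives a constant $C$ such that $\|(1-k_\lambda)\alpha(a)\|\le Cd_\lambda$. When $d_\lambda=0$ this inequality holds by the display. So $\alpha(a)$ is the norm limit of the compact operators $k_\lambda\alpha(a)$.

\medskip
\emph{(b) implies (d).}
Let $\cR$ be a strongly continuous right adjoint to $\cF^*$. Identify $\cF^*A$ with $F^*$, and put
\[
\eta=\Phi(\id_{F^*}):A\to\cR F^*,\qquad\epsilon=\Phi^{-1}(\id_{\cR F^*}):F^*\otimes^h_A\cR F^*\to F^*.
\]
Let $t\in\CB_B(F^*,F^*)$. By \eqref{eq:natural}, $\Phi$ sends both $t$ and $\epsilon\circ\cF^*(\cR(t)\circ\eta)$ to $\cR(t)\circ\eta$. These two maps are therefore equal:
\begin{equation}\label{eq:key}
t(f^*a)=\epsilon\bigl(f^*\otimes\cR(t)\eta(a)\bigr)\qquad(f\in F,\ a\in A).
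\end{equation}
Apply this to the identity and to the complete contraction $t_\lambda:f^*\mapsto f^*k_\lambda$, subtract, and take the supremum over $\|f\|\le1$. The result is
\[
\|\alpha(a)-\alpha(a)k_\lambda\|\le\|\epsilon\|\,\|\eta(a)-\cR(t_\lambda)\eta(a)\|.
\]
Since $t_\lambda\to\id$ pointwise and $\cR$ is strongly continuous, the right-hand side tends to $0$. So $\alpha(a)$ is compact.
\end{proof}

\section{Applications}\label{sec:apps}

Applications of the theorem to group representations can be found in \cite[Section 4]{Crisp}. The two applications below are of the proof, and both concern the continuity hypothesis in (b).

\subsection{Weak continuity}

Crisp suggests, after stating the theorem, that this hypothesis might be weakened. The identity \eqref{eq:key} shows that it can.

\begin{corollary}
Suppose that $\cF^*$ has a right adjoint $\cR$ which takes bounded, pointwise norm-convergent nets $s_\mu\to s$ of morphisms to pointwise weakly convergent nets $\cR(s_\mu)\to\cR(s)$. Then $\alpha(A)\subseteq\Compact_B(F)$.
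\end{corollary}

\begin{proof}
Consider those $w\in\cR F^*$ for which $f^*\mapsto\epsilon(f^*\otimes w)$ is right multiplication by a compact operator. They form a norm-closed, and hence weakly closed, linear subspace. By \eqref{eq:key} it contains each $\cR(t_\lambda)\eta(a)$, so it contains $\eta(a)$. By \eqref{eq:key} again, $\alpha(a)$ is compact.
\end{proof}

\subsection{Right adjoints without continuity}

The case $A=B=\mathbb{C}$ of the following result is \cite[Example 3.2]{Crisp}.

\begin{proposition}
For every $C^*$-correspondence $F$ from $A$ to $B$, the functor $\cF^*$ has the right adjoint $X\mapsto A\cdot\CB_B(F^*,X)$, where $A$ acts by $(a\phi)(f^*)=\phi(f^*a)$.
\end{proposition}

\begin{proof}
Put $H=\CB_B(F^*,X)$. Write $f^*\phi=\phi(f^*)$, and extend this pairing to matrix products. For $\phi\in M_r(H)$ the matrix $z_\lambda=e_\lambda^{(r)}\odot\phi(e_\lambda^*)\in M_r(\cF X)$ has norm at most $\|\phi\|$, and $f^*(z_\lambda)_{pq}=\phi_{pq}(f^*k_\lambda)\to f^*\phi_{pq}$. So \eqref{eq:pairing} gives
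\begin{equation}\label{eq:evaluation}
\|u\phi\|\le\|u\|\|\phi\|
\end{equation}
for matrices $u$ over $F^*$. For $a\in M_r(A)$ and $u\in M_n(F^*)$ we have, using Kronecker products with identity matrices,
\[
(a\phi)(u)=\bigl(u^{(r)}(a\otimes1_n)\bigr)(\phi\otimes1_n).
\]
Hence $\|a\phi\|\le\|a\|\|\phi\|$, and $A\cdot H\in\OM(A)$.

Now consider the relation $S(f^*\otimes y)=f^*T(y)$. Given $T\in\CB_A(Y,A\cdot H)$, it defines $S\in\CB_B(\cF^*Y,X)$, by \eqref{eq:haagerup} and \eqref{eq:evaluation}. Given $S$, it defines an $A$-linear map $T:Y\to H$, whose values lie in $A\cdot H$ because $Y=A\cdot Y$. This map is completely bounded, since $T(y)(u)=S\bigl(u^{(r)}\odot(y\otimes1_n)\bigr)$ for $y\in M_r(Y)$ and $u\in M_n(F^*)$. The resulting bijection is natural in $X$ and $Y$.
\end{proof}

\end{document}
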